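\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\p{\partial}
\def\K{\mathsf{K}}
\def\N{\mathcal{N}}
\def\A{\mathcal{A}_\varepsilon}
\def\B{\mathcal{B}}
\def\PP{\mathcal{P}}
\def\OO{\mathcal{O}}
\def\oo{\mathfrak{o}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Damped and sustained evolutionary cycles\\ under horizontal gene transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

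\begin{document}
\maketitle

\begin{abstract}
Do the evolutionary cycles caused by horizontal gene transfer die out, or can they last forever? We study this question for the parabolic model of G\'arriz, L\'eculier and Mirrahimi, with a small but fixed mutational variance $\e^2$ and a nondegenerate evolutionary stable strategy.

The steady state is unique. It attracts every solution if there are one or two dominant traits. With three traits, both outcomes occur and we give an explicit criterion for each. In particular, for some admissible transfer kernel and strictly concave growth rate, and for every small $\e$, there is a time-periodic solution, and generic solutions oscillate forever with an amplitude that does not vanish with $\e$. For the kernel $\tanh$, on the contrary, the steady state is stable whatever the number of dominant traits, and with a concave growth rate it is globally attracting up to three traits. Its slowest oscillations decay at a rate of exact order $\e^2$ as soon as three traits coexist.
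\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and biological motivations}

A costly trait carried by a plasmid can spread by contact although selection acts against it. In simulations this conflict produces cycles: transfer pushes the population towards unfit traits, a fitter minority takes over, and the process starts again \cite{BCFMT,Calvez}. For a trait such as antibiotic resistance, it matters whether these cycles are a transient or the permanent regime.

We consider the model of \cite{GLM} in its dimensionless form,
\begin{equation}\label{eq:n}
\p_tn=\e^2\p^2_{zz}n+\big(R(z)-\rho(t)\big)n+\tau n\int_\R\frac{n(t,y)}{\rho(t)}H(z-y)\,dy,\qquad \rho(t)=\int_\R n(t,y)\,dy.
\end{equation}
The unknown $n(t,z)\ge0$ is the density of the trait $z\in\R$. The function $R$ is the growth rate, $\e^2$ measures the mutations, $\tau>0$ is the transfer rate and $H$ the transfer kernel. Initial data are nonnegative, integrable and not zero. Time is not rescaled, and we are interested in the limit $t\to\infty$ with $\e$ small and \emph{fixed}.

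\subsection{State of the art}

G\'arriz, L\'eculier and Mirrahimi \cite{GLM} constructed steady states of \eqref{eq:n}. Using the Hamilton--Jacobi method of \cite{DJMP,PB}, they showed that these concentrate on evolutionary stable strategies as $\e\to0$, and they computed the strategies with one or two traits. Their simulations show long oscillations followed by convergence, and they suggested that the cycles are transitory. G\'arriz and Mirrahimi \cite{GM} then described the limit $\e\to0$ of the time-dependent problem while the population is monomorphic.

For a variant with jump mutations and a sign kernel, Deangeli Bravo \cite{DB} proved the existence of a steady state and observed very slowly decaying oscillations. He lists uniqueness and stability as open problems. Cycles have been established for a stochastic model with finitely many traits, on a logarithmic scale \cite{CMT}. We know of no earlier convergence theorem for \eqref{eq:n} with $\e>0$ fixed, and of no construction of a periodic solution.

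\subsection{Assumptions}

We keep the hypotheses of \cite{GLM} on the kernel and add smoothness:
\begin{equation}\tag{H1}\label{H1}
\begin{aligned}
&H\text{ is odd, increases from $-1$ to $1$, and has bounded derivatives of all orders;}\\
&H'(0)=1\text{ and }H''<0\text{ on }(0,\infty);\\
&\text{for some $z_H>0$, }H'''\le0\text{ on }[0,z_H]\text{ and }H'''>0\text{ on }(z_H,\infty).
\end{aligned}
\end{equation}
The growth rate is smooth, and
\begin{equation}\tag{H2}\label{H2}
\max R=1;\quad\text{for some $g>0$, the derivatives of order $\ge1$ of $R+gz^2$ are bounded.}
\end{equation}
Put $K=\tau H$. Primes denote derivatives in $z$ and dots derivatives in $t$. As $K$ is odd, the frequency $p=n/\rho$ solves a closed equation,
\begin{equation}\label{eq:p}
\p_tp=\e^2p''+F[p]\,p,\qquad F[p]:=R+K*p-\int Rp,
\end{equation}
and $\dot\rho=\rho(\int Rp-\rho)$. Any two probability measures with finite variance satisfy
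\begin{equation}\label{eq:anti}
\int F[p]\,d\tilde p=-\int F[\tilde p]\,dp .
\end{equation}
An \emph{evolutionary stable strategy} (ESS) is a probability measure $p_0$ such that $F_0:=F[p_0]\le0$. By \eqref{eq:anti}, $F_0$ vanishes on its support. For $p_0=\sum_{j=1}^ma_j^0\delta_{z_j}$, with $z_1>\dots>z_m$ and $a_j^0>0$, we write
$$
\K_l=\big(K^{(l)}(z_i-z_j)\big)_{i,j},\qquad V=\{\nu\in\R^m:\ \nu_1+\dots+\nu_m=0\}.
$$
Our last assumption is that there is a viable and nondegenerate ESS of this form:
\begin{equation}\tag{H3}\label{H3}
\begin{aligned}
&F_0<0\text{ outside }\{z_1,\dots,z_m\},\qquad F_0''(z_j)=-2k_j^2\text{ with }k_j>0,\\
&\K_1\text{ is injective on }V,\qquad \rho_0:=\textstyle\int R\,dp_0>0 .
\end{aligned}
\end{equation}
The injectivity is automatic for $H=\tanh$, since $H'$ is then positive definite. It is also automatic for $m\le3$: if $m=2$ or $3$, the matrix $(K'(0)-K'(z_i-z_j))$ has zero diagonal and positive entries elsewhere, so it is invertible.

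We call $J_j$ the interval of traits whose nearest point in $\{z_1,\dots,z_m\}$ is $z_j$, and $a_j(t)=\int_{J_j}p(t,z)\,dz$ the frequency of the $j$th dominant trait.

\subsection{Preliminary tools}

\subsubsection{Oscillation modes}

Without mutations, the small oscillations around $p_0$ are the following.

\begin{dfn}
A \emph{mode} of frequency $\omega>0$ is a nonzero function $W:\R\to\mathbb C$ such that
$$
i\omega W(z)=\sum_ja_j^0W(z_j)K(z-z_j)+\text{constant},\qquad\sum_ja_j^0W(z_j)=0 .
$$
The frequency is \emph{simple} if it determines $W$ up to a factor. The \emph{damping} of $W$ is
$$
S(W)=\frac{\sum_ja_j^0\big(2|W'|^2+\re(\overline WW'')\big)(z_j)}{\sum_ja_j^0|W(z_j)|^2}.
$$
\end{dfn}
Modes exist exactly when the antisymmetric form $\K_0$ is not zero on $V$. By \eqref{eq:area} below, this means $m\ge3$.

\subsubsection{The rock--paper--scissors system}

Let $m=3$. For $l=0,2$ and $\nu,\tilde\nu\in V$,
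\begin{equation}\label{eq:area}
\begin{gathered}
\tilde\nu\cdot\K_l\nu=\Delta_l(\tilde\nu_1\nu_2-\tilde\nu_2\nu_1),\\
\Delta_l:=K^{(l)}(z_1-z_2)+K^{(l)}(z_2-z_3)-K^{(l)}(z_1-z_3),
\end{gathered}
\end{equation}
and $\Delta_0>0$ because $K$ is strictly concave on $(0,\infty)$. Without mutations, the three frequencies follow a zero-sum replicator equation. We write it in the plane $V$ as
\begin{equation}\label{eq:rps}
\dot\nu=a(\nu)-a^0,\qquad a_j(\nu)=\frac{a_j^0e^{(\K_0\nu)_j}}{\sum_ia_i^0e^{(\K_0\nu)_i}} .
\end{equation}
The strictly convex function $\mathcal E(\nu)=\sum_ja_j^0\log(a_j^0/a_j(\nu))$ is conserved. Each level set $\{\mathcal E=h\}$, $h>0$, is a closed orbit. Let $T(h)$ be its period and $\langle\cdot\rangle$ the time average along it, so that $\langle a\rangle=a^0$. We define
\begin{equation}\label{eq:d}
d(h)=\frac1h\Big\langle\sum_j(a_j+a_j^0)\,\tilde b_j^2+(a-a^0)\cdot\K_2\nu\Big\rangle,\qquad\tilde b=\K_1(\nu-\langle\nu\rangle).
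\end{equation}
Linearizing \eqref{eq:rps} shows that there is one mode $W$, up to a factor, with $\omega^2=\Delta_0^2a_1^0a_2^0a_3^0$. It also shows that $T$ and $d$ extend continuously to $h=0$, with $T(0)=2\pi/\omega$ and $d(0)=2S(W)$.

\subsection{Main results}

We work in the Hilbert space $X=\{p\in H^4(\R):(1+z^2)^2p\in L^2(\R)\}$, which embeds in $L^1\cap L^\infty$. We denote by $\PP$ the set of probability densities in $X$.

\subsubsection{The steady state}

\begin{thm}\label{thm:steady}
Assume \eqref{H1}--\eqref{H3}. For $\e$ small, \eqref{eq:n} has exactly one positive steady state $n_\e^*$, and $n_\e^*\rightharpoonup\rho_0p_0$ as $\e\to0$. Moreover:
\begin{enumerate}
\item[(i)] If $S(W)>0$ for every mode, then $n_\e^*$ is locally exponentially stable.
\item[(ii)] If $W$ is a mode with simple frequency $\omega$, the linearized operator has exactly one eigenvalue $\lambda_\e$ near $i\omega$. It is simple, and $\re\lambda_\e=-\e^2\big(S(W)+o(1)\big)$.
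\end{enumerate}
\end{thm}

\subsubsection{Long time behaviour}

\begin{thm}\label{thm:global}
Assume \eqref{H1}--\eqref{H3}. Suppose that $m\le2$, or that $m=3$ and $d>0$ on $[0,\infty)$. Then there is $\e_0>0$ such that, for $\e<\e_0$, every solution of \eqref{eq:n} converges exponentially to $n_\e^*$ in $X$ as $t\to\infty$.
\end{thm}

\begin{thm}\label{thm:cycles}
Assume \eqref{H1}--\eqref{H3}, $m=3$ and $d(0)<0$. Then there are $\delta,\e_0>0$ such that, for $\e<\e_0$, the property
\begin{equation}\label{eq:osc}
\limsup_{t\to\infty}a_j(t)-\liminf_{t\to\infty}a_j(t)\ge\delta\qquad(j=1,2,3)
\end{equation}
holds for all $p(0)$ in an open and dense subset of $\PP$. Furthermore, \eqref{eq:n} has a positive time-periodic solution satisfying \eqref{eq:osc}.

These hypotheses are met by some $H$, some $\tau>0$ and some $R$ with $\sup R''<0$.
\end{thm}

\subsubsection{The hyperbolic tangent}

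The simulations of \cite{GLM} use $H=\tanh$ and $R=1-gz^2$. For this kernel we can determine the sign of the damping.

\begin{thm}\label{thm:tanh}
Let $H=\tanh$.
\begin{enumerate}
\item[(i)] Under \eqref{H2} and \eqref{H3}, for any $m$, all frequencies are simple and $S(W)>0$ for every mode.
\item[(ii)] If in addition $R$ is concave and $m=3$, then $d>0$ on $[0,\infty)$.
\item[(iii)] If $R=1-gz^2$ and $\tau<1$, then \eqref{H3} holds whenever $\mu=\tau/(2g)$ lies outside a fixed set without finite accumulation point.
\end{enumerate}
\end{thm}

In the setting of (iii), for $\e$ small, the steady state is therefore unique and stable, however many traits it has. If $m\le3$ it attracts every solution. If $m\ge3$ its spectral gap has exact order $\e^2$.

\subsection{Comments and comparison with the previous results}

According to \cite{GLM}, for $H=\tanh$ and $R=1-gz^2$ one has $m\le2$ up to $\mu\approx4.04$ and, numerically, $m=3$ up to $\mu\approx6.3$. Our results prove, apart from isolated values of $\mu$, that the cycles are transitory whenever $m\le3$. They also explain the long transients: the damping time $\e^{-2}$ is much larger than the time $\e^{-1}$ on which traits evolve.

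Theorem \ref{thm:cycles} shows that convergence does not follow from \eqref{H1} and the concavity of $R$. Its cycles are oscillations of order one between three traits, none of which comes close to extinction. They change $\e\log p$ only by $o(1)$, so the Hamilton--Jacobi limit does not see them (Proposition \ref{prp:limit}).

Several ideas come from elsewhere. Relative entropy is the classical first integral of zero-sum replicator equations \cite{AL}. In games with three strategies, weak mutation is known to create limit cycles \cite{Mob,TS}. Perturbations of the imaginary spectrum of a zero-sum game are studied in \cite{WC}, and stability for selection--mutation equations with small mutations in \cite{CC}. Uniqueness and finiteness of the equilibrium of the logistic contest with linear costs are due to Ewerhart and Sun \cite{ES}, and P\'olya frequency functions are applied to that game in \cite{Ew}. Section \ref{sec:generic} uses arguments of that kind.

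The main new steps are a reduction to finitely many variables, with errors \emph{proportional to the distance to the steady state}, and a concavity argument which gives the sign of $S$ for $\tanh$ and all $m$.

We do not prove global convergence for $m\ge4$. We do not treat degenerate strategies, the sign kernel, or the case where $d(0)\ge0$ but $d$ is not positive. In our example of cycles, $R$ is not quadratic.

\subsection{Organization of the article}

Section \ref{sec:attractor} describes the global attractor as $\e\to0$, and Section \ref{sec:reduction} contains the reduction. Theorem \ref{thm:steady} is proved in Section \ref{sec:steady}, Theorems \ref{thm:global} and \ref{thm:cycles} in Section \ref{sec:long}, and Theorem \ref{thm:tanh} in Section \ref{sec:tanh}. Positive constants $c,C$ do not depend on $\e$ or on the solution. The symbol $o(1)$ refers to $\e\to0$ and is uniform in the solution and in time.

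\section{The global attractor}\label{sec:attractor}

\subsection{Regularity estimates}

The space $X$ is the domain of the square of the self-adjoint operator $\e^2\p_{zz}^2+R$, which has compact resolvent. The other terms of \eqref{eq:p} form a bounded quadratic map on $X$. The standard theory of semilinear parabolic equations \cite{Hale,Henry} therefore applies. Set $u=\e\log p$.

\begin{lem}\label{lem:reg}
Equation \eqref{eq:p} defines a compact semiflow on $\PP$. It has a global attractor $\A$, which contains a steady state and attracts every solution with integrable initial datum. On $\A$,
\begin{equation}\label{eq:reg}
|u'+\sqrt g\,z|\le C,\qquad u''\ge-C,\qquad|u^{(l)}|\le C_l\,\e^{1-l}\quad(l\ge2).
\end{equation}
\end{lem}

\begin{proof}
Put $\Gamma=R+gz^2+K*p$ and $\sigma=2\e\sqrt g$. The formulas of Mehler and Feynman--Kac give $p(t,z)=c(t)\int p(0,y)\,\mathbb Ee^{\Phi}\,dy$, where
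\begin{align*}
\Phi={}&-\frac{\sqrt g}{2\e}\Big((y^2+z^2)\coth\sigma t-\frac{2yz}{\sinh\sigma t}\Big)\\
&+\int_0^t\Gamma\Big(s,\frac{y\sinh\sigma(t-s)+z\sinh\sigma s}{\sinh\sigma t}+\xi_s\Big)ds
\end{align*}
and $\xi$ is a Gaussian bridge whose law does not depend on $y,z$. This representation gives global existence and shows that $p(t)\in\PP$ for $t>0$. The derivatives of the last integral in $y$ or $z$ are bounded by $C_l/\e$, uniformly in $t$.

The derivatives of $\log p$ are sums of joint cumulants of the $z$-derivatives of $\Phi$, under the law of $(y,\xi)$ tilted by $p(0,y)e^\Phi$. In particular $(\log p)'$ is the mean of $\Phi'$, and $(\log p)''$ is at least the mean of $\Phi''$. Suppose that $\int_{-L}^Lp(0)\ge1/2$ and $\sigma t\ge1$. The tilted law of $y$ is $p(0,y)$ times a Gaussian factor times the exponential of a function with Lipschitz constant $C(1+|z|)/\e$. Its $l$th moment is thus at most $C(l,\e,L)(1+|z|)^l$.

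Hence \eqref{eq:reg} holds up to errors bounded by $C(l,\e,L)(1+|z|)^l/\sinh\sigma t$, with $l=1$ for the first estimate. This gives a compact absorbing set, and so a global attractor. Sending the initial time to $-\infty$ gives \eqref{eq:reg} on $\A$. Finally, Schauder's theorem gives a fixed point of the map that sends a probability measure $\pi$ to the ground state of mass one of $\e^2\p^2_{zz}+R+K*\pi$. This is a steady state.
\end{proof}

Since $\int p=1$, \eqref{eq:reg} implies $u\le C-z^2/C$ and $c\le\max p\le C\e^{-1/2}$ on $\A$. An \emph{entire solution} will always mean a solution defined for $t\in\R$ with values in $\A$.

\subsection{The vanishing diffusion limit}

Define
$$
u_0(z)=-\min_j\Big|\int_{z_j}^z\sqrt{-F_0}\,\Big|,\qquad\gamma=\tfrac18\min(1,k_1,\dots,k_m).
$$
Near $z_j$ the function $u_0$ is smooth, and $u_0''(z_j)=-k_j$. Fix $r>0$ so small that $u_0$ is smooth and $u_0''\le-\frac34k_j$ on $\{|z-z_j|\le5r\}\subset J_j$. We will use twice the following form of the maximum principle.

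\begin{lem}\label{lem:max}
Let $0<r_1<r_2\le4r$. Assume that, for $t\in\R$ and $|z-z_j|\le r_2$,
$$
|\p_tv-\e^2v''-\e Bv'-\e\chi v|\le\e Y(t),\qquad|v|\le G(t),
$$
where $B=2u_0'+o(1)$, $\chi\le-4\gamma$ and $\dot G\ge-2\gamma\e G$. Then, for $\e$ small and $|z-z_j|\le r_1$,
$$
|v(t,z)|\le\e\int_0^\infty e^{-4\gamma\e s}Y(t-s)\,ds+e^{-c/\e}G(t).
$$
\end{lem}

\begin{proof}
The drift points towards $z_j$, and $|B|\ge c$ where $|z-z_j|\ge r_1$. So for a small fixed $\theta>0$ the function
$$
G(t)\exp\Big(\frac\theta\e\big[(|z-z_j|-r_1)_+^2-(r_2-r_1)^2\big]\Big)
$$
is a supersolution of the homogeneous equation, equal to $G$ on the boundary. Add the integral above to it and compare from time $t-T$. The initial values contribute at most $e^{-2\gamma\e T}G(t)$, which tends to $0$ as $T\to\infty$.
\end{proof}

\begin{prp}\label{prp:limit}
As $\e\to0$, uniformly over entire solutions and over $t$:
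\begin{enumerate}
\item[(i)] $u(t,\cdot)\to u_0$ locally uniformly;
\item[(ii)] $\e\int_t^{t+s/\e}p(t')\,dt'\rightharpoonup s\,p_0$, locally uniformly in $s$;
\item[(iii)] $u(t,\cdot)\to u_0$ in $C^l([z_j-2r,z_j+2r])$ for all $j$ and $l$.
\end{enumerate}
\end{prp}

\begin{proof}
\emph{Step 1: a monotone quantity.} In the variable $s=\e t$ we have $\p_su=\e u''+u'^2+F[p]$. Take any sequence of entire solutions with $\e\to0$. By \eqref{eq:reg}, along a subsequence, $u$ converges locally uniformly and $u'$ almost everywhere. The limit, still called $u$, is nonpositive, locally Lipschitz and semiconvex in $z$. Also $p\,ds\rightharpoonup p_s\,ds$, where $p_s$ is a probability measure carried by $\{u(s,\cdot)=0\}$. For $s_1<s_2$ the continuous function
$$
\Gamma(z)=u(s_2,z)-u(s_1,z)-\int_{s_1}^{s_2}F[p_s](z)\,ds
$$
equals $\int_{s_1}^{s_2}u'(s,z)^2ds$ for almost every $z$, so it is nonnegative. Let $\ell(s)=\sum_ja_j^0u(s,z_j)$. By \eqref{eq:anti},
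$$
\ell(s_2)-\ell(s_1)=\sum_ja_j^0\Gamma(z_j)+\int_{s_1}^{s_2}\!\!\int|F_0|\,dp_s\,ds\ge0 .
$$

Suppose that $\ell$ is constant on an interval. There, $p_s$ is carried by $\{z_1,\dots,z_m\}$ and $\Gamma(z_j)=0$. Let $z\to z_j$ from either side. By semiconvexity and dominated convergence, both one-sided derivatives of $u(s,\cdot)$ at $z_j$ vanish for almost every $s$. Since $\Gamma$ has a minimum at $z_j$, we obtain $\int_{s_1}^{s_2}F[p_s]'(z_j)\,ds=0$ for almost all $s_1,s_2$. As $F_0'(z_j)=0$ too, the injectivity of $\K_1$ on $V$ gives $p_s=p_0$ almost everywhere on the interval. In particular $\ell=0$ there.

Now choose solutions for which $\sum_ja_j^0u(0,z_j)$ is the minimum of this quantity over $\A$. In the limit $\ell$ is nondecreasing and minimal at $s=0$. So it is constant for $s\le0$, and $\ell(0)=0$. Hence the minimum tends to $0$. For an arbitrary sequence we conclude that $\ell\equiv0$ and $p_s=p_0$. This proves (ii).

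\emph{Step 2: proof of (i).} Every limit $u$ is now a viscosity solution of $\p_su=u'^2+F_0$ on $\R^2$, with $u\le0$ and $u(s,z_j)=0$. For all $T>0$,
$$
u(s,z)=\max_{\eta(0)=z}\Big\{u(s-T,\eta(-T))+\int_{-T}^0\big(F_0(\eta)-\tfrac14\dot\eta^2\big)\Big\}.
$$
Paths starting from the points $z_j$ give $u\ge u_0$. An optimal path satisfies $\int|F_0(\eta)|\le|u(s,z)|$, so it passes arbitrarily close to some $z_j$ when $T$ is large. Since $F_0-\dot\eta^2/4\le-\sqrt{-F_0}\,|\dot\eta|$, this gives $u\le u_0$.

\emph{Step 3: proof of (iii).} We return to the time $t$ and set
\begin{equation}\label{eq:Psi}
\Psi(t,z)=\e\int_0^\infty e^{-\e s}\big(F[p(t-s)]-F_0\big)(z)\,ds .
\end{equation}
Then $\p_t\Psi=\e(F[p]-F_0-\Psi)$. By (ii), $\Psi$ and all its $z$-derivatives tend to $0$ uniformly on $\R^2$. On $|z-z_j|\le4r$ the function $Z=(u-u_0-\Psi)'$ solves
$$
\e^{-1}\p_tZ=\e Z''+(B_0Z)'+2ZZ'+f_0,\qquad B_0=2(u_0+\Psi)',
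$$
where $f_0\to0$ in every $C^l$. Extend $B_0$ and $f_0$ to $\R$, keeping $B_0'\le-8\gamma$, the derivatives of $B_0$ bounded and $f_0\to0$ in every $C^l$.

Solve the extended equation with zero datum at time $-T$. The maximum principle, applied successively to the solution and its derivatives, shows that all of them are $o(1)$ uniformly in $T$. Indeed the zeroth order coefficient for the $l$th derivative is $(l+1)B_0'$, up to a multiple of the first derivative of the solution, which stays $o(1)$ by a continuity argument. Letting $T\to\infty$ gives a solution $\tilde Z$ on $\R^2$ which is $o(1)$ in every $C^l$.

The difference $v=Z-\tilde Z$ satisfies $\e^{-1}\p_tv=\e v''+2u'v'+(B_0'+2\tilde Z')v$. By (i) and semiconvexity, $u'\to u_0'$ uniformly on $|z-z_j|\le4r$. Lemma \ref{lem:max} gives $|v|\le Ce^{-c/\e}$ for $|z-z_j|\le3r$. Interpolation with the polynomial bounds \eqref{eq:reg} proves (iii).
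\end{proof}

\section{Reduction to finitely many variables}\label{sec:reduction}

Fix a steady state $p^*\in\A$ and let $u^*=\e\log p^*$. We treat two cases at once.
\begin{itemize}
\item[(N)] $p$ is an entire solution, $q=p-p^*$ and $w=\log(p/p^*)$.
\item[(L)] $q=e^{\lambda t}q(0)$ solves the equation linearized at $p^*$, with $q(0)\in X$ complex, $\int q=0$ and $\re\lambda\ge-\gamma\e$. Here $w=q/p^*$, and $p$ stands for $p^*$.
\end{itemize}
In both cases, with $f=K*q-\int Rq$ and $B=u'+u^{*\prime}$,
\begin{equation}\label{eq:qw}
\p_tq=\e^2q''+F[p]q+fp^*,\qquad\p_tw=\e^2w''+\e Bw'+f .
\end{equation}
In case (L), maximum principles are applied to real and imaginary parts. Let $a_j^*=\int_{J_j}p^*$, which tends to $a_j^0$, and set
$$
\alpha_j=\int_{J_j}q,\qquad y_j=w(z_j),\qquad b_j=w'(z_j),\qquad\zeta_j=w''(z_j),\qquad\xi_j=\frac{a_jb_j}{k_j}.
$$
Put $x_j=\log(a_j/a_j^*)$ in case (N) and $x_j=\alpha_j/a_j^*$ in case (L). With $I=\bigcup_j[z_j-r,z_j+r]$, we measure the size of the perturbation by
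$$
Q=\int(1+z^2)|q|,\qquad\N=Q+\|w'\|_{C^3(I)},\qquad G(t)=\int_0^\infty e^{-2\gamma\e s}Q(t-s)\,ds .
$$
In case (N), Proposition \ref{prp:limit} gives $\e\N=o(1)$ and $\e|x|=o(1)$.

Our estimates depend on the past, and the following notation keeps track of this. For functions of $t$, we write $Z=\OO(Y)$ if
$$
|Z(t)|\le\int_0^\infty|Y(t-s)|\,\kappa(ds),\qquad\|\kappa\|:=\int_0^\infty e^{\gamma\e s}\kappa(ds)\le C,
$$
for a positive measure $\kappa$ depending only on $\e$. We write $Z=\oo(Y)$ if moreover $\|\kappa\|=o(1)$. These relations can be added and composed. If $\N\le\OO(Y)+\kappa*\N$ with $\|\kappa\|\le1/2$, then iteration gives $\N=\OO(Y)$; we call this \emph{absorption}. Note that $G=\e^{-1}\OO(\N)$ and $\dot G\ge-2\gamma\e G$.

\subsection{Estimates away from the dominant traits}

\begin{lem}\label{lem:far}
For every $\eta>0$ and $\e$ small, $|w^{(l)}(t,z)|\le e^{\eta/\e}p^*(z)^{-\eta}G(t)$ on $\R^2$ for $0\le l\le4$.
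\end{lem}

\begin{proof}
We may assume $\eta<1$. We have $|f|\le CQ$ and $F[p]\le C$, so $\dot Q\le CQ$ by Kato's inequality. Duhamel's formula on $[t-s,t]$, averaged over $s\in[1,2]$, then gives $\|q\|_\infty+\|f\|_\infty\le C\e^{-1}G$.

Let $\Theta=Ge^{\Psi/\e}(p^*)^{1-\eta}$, with $\Psi$ from \eqref{eq:Psi}. Since $\e u^{*\prime\prime}+(u^{*\prime})^2=-F[p^*]=-F_0+o(1)$,
\begin{align*}
\frac{(\p_t-\e^2\p^2_{zz}-F[p])\Theta}{\Theta}&\ge-\eta F_0+\eta(1-\eta)(u^{*\prime})^2-2|\Psi'u^{*\prime}|-o(1)\\
&\ge-\eta F_0-o(1).
\end{align*}
Fix $\delta>0$. At distance at least $\delta$ from the points $z_j$, the right side is bounded below by a positive constant, and $|f|p^*\le e^{o(1)/\e}\Theta$. At distance at most $\delta$ we have $|q|\le e^{(C\delta^2+o(1))/\e}\Theta$. After multiplication by $e^{-\Psi/\e}$, the equation for $q$ has zeroth order coefficient $F_0+o(1)\le-c$ in the first region. The maximum principle thus extends the last bound to $\R^2$. As $\delta$ is arbitrary, $|q|\le e^{\eta/\e}(p^*)^{1-\eta}G$.

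This is the claim for $l=0$ in case (L). In case (N), $|w|\le e^{|w|}|q|/p^*$. Moreover $\e|w|=|u-u^*|\le\eta-\eta u^*$ for small $\e$, by \eqref{eq:reg} and Proposition \ref{prp:limit}. The claim for $l=0$ follows, since $\eta$ is arbitrary.

For the derivatives, apply interior estimates to the second equation in \eqref{eq:qw}, on cylinders of radius $\e/(1+|z|)$ and duration $(1+|z|)^{-2}$. By \eqref{eq:reg}, the rescaled coefficients and their space derivatives are bounded, and $p^*$ varies by a bounded factor. The loss is polynomial in $(1+|z|)/\e$ and is absorbed by changing $\eta$.
\end{proof}

Outside $I$, both $p$ and $p^*$ are at most $e^{-c(1+z^2)/\e}$. So this region contributes at most $e^{-c/\e}G$, or $e^{-c/\e}G^2$ for quadratic terms, to each integral below. Note that $e^{-c/\e}G=\oo(\e\N)$.

\subsection{The reduced system}

Let $\hat p_j$ and $\hat p_j^*$ be the restrictions of $p$ and $p^*$ to $J_j$, normalized to have mass one. Then $q=\sum_j(\alpha_j\hat p_j^*+a_jq_j)$, where $q_j=\hat p_j-\hat p_j^*$ in case (N) and $q_j=(w-\int w\hat p_j^*)\hat p_j^*$ in case (L). Let $\pi_\theta$ be the probability density on $J_j$ proportional to $p^\theta(p^*)^{1-\theta}$. In both cases,
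$$
\int\phi\,q_j=\int_0^1\Cov_{\pi_\theta}(\phi,w)\,d\theta,\qquad x_j=\int_0^1\!\!\int w\,\pi_\theta\,dz\,d\theta .
$$
By Proposition \ref{prp:limit} and Laplace's method, $\pi_\theta$ is asymptotically Gaussian, with mean $z_j+o(1)$ and variance $\e(k_j^{-1}+o(1))$. On $[z_j-r,z_j+r]$ we have $|w'-b_j|\le\N|z-z_j|$. Together with Lemma \ref{lem:far} this gives
\begin{equation}\label{eq:laplace}
\int(1+z^2)|q_j|=\OO(\sqrt\e\,\N),\qquad Q\le C|\alpha|+\oo(\N),\qquad x=y+\oo(\N),
\end{equation}
and, uniformly in $z$ for $0\le l\le6$,
\begin{equation}\label{eq:Kq}
K^{(l)}*q=\sum_j\alpha_j\,K^{(l)}*\hat p_j^*-\e\sum_j\xi_jK^{(l+1)}(\cdot-z_j)+\oo(\e\N).
\end{equation}
The constant matrices $\K_l^\e=\big((K^{(l)}*\hat p_j^*)(z_i)\big)_{i,j}$ converge to $\K_l$. We write $k=\operatorname{diag}(k_j)$ and $\mathbf 1=(1,\dots,1)$.

\begin{prp}\label{prp:reduced}
For $\e$ small, and with a scalar function $\beta_0(t)$,
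\begin{align}
\dot y&=\K_0^\e\alpha-\e\K_1\xi+\beta_0\mathbf 1+\oo(\e\N),\label{eq:y}\\
\dot b&=\K_1^\e\alpha-\e\K_2\xi-2\e kb+\oo(\e\N),\label{eq:b}\\
\dot\zeta&=\K_2\alpha+\oo(\N).\label{eq:zeta}
\end{align}
Moreover, $\N=\OO(b)$.
\end{prp}

\begin{proof}
Evaluate at $z_j$ the equation for $w$ and its first two derivatives. Since $B(z_j)=o(1)$ and $B'(z_j)=-2k_j+o(1)$, \eqref{eq:Kq} gives the three equations.

We have $\alpha\in V$, and $\K_1^\e$ has a bounded left inverse $P$ on $V$. So
\begin{equation}\label{eq:alpha}
\alpha=P\dot b+\OO(\e b)+\oo(\e\N).
\end{equation}
An integration by parts gives $\int_0^\infty e^{-\e s}\alpha(t-s)\,ds=\OO(b)+\oo(\N)$. By \eqref{eq:Kq}, the function $\psi=\int_0^\infty e^{-\e s}K*q(t-s)\,ds$ therefore satisfies $\|\psi\|_{C^6}=\OO(b)+\oo(\N)$. Now $v=w-\psi$ solves
$$
\p_tv=\e^2v''+\e Bv'+\e(\e\psi''+B\psi'+\psi)-\int Rq .
$$
For $1\le l\le4$ and $|z-z_j|\le2r$, Proposition \ref{prp:limit}(iii) yields
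$$
\big|(\p_t-\e^2\p_{zz}^2-\e B\p_z-\e lB')v^{(l)}\big|\le C\e\Big(\|\psi\|_{C^6}+\sum_{1\le i<l}|v^{(i)}|\Big),\qquad B'\le-4\gamma .
$$
On this interval $|v^{(l)}|\le e^{\eta/\e}G$ for any $\eta>0$, by Lemma \ref{lem:far}. Apply Lemma \ref{lem:max} four times, with radii decreasing from $2r$ to $r$. We obtain $\|w'\|_{C^3(I)}=\OO(b)+\oo(\N)$.

It remains to bound $\alpha$. Integrating \eqref{eq:qw} over $J_j$ gives $\dot\alpha=\OO(\N)$. For $L\ge1$ write
$$
\alpha(t)=L\int_0^\infty e^{-Ls}\alpha(t-s)\,ds+\int_0^\infty e^{-Ls}\dot\alpha(t-s)\,ds .
$$
For fixed $L$ the first term is $\OO(b)+\oo(\N)$, by \eqref{eq:alpha}. The second is at most $\kappa*\N$ with $\|\kappa\|\le C/L$. Choose $L$ large, use \eqref{eq:laplace}, and absorb.
\end{proof}

\subsection{The entropy balance}

Let $E=\int p^*\log(p^*/p)$ in case (N) and $E=\frac12\int p^*|w|^2$ in case (L). By \eqref{eq:reg}, in case (N) $E$ is a continuous function on $\A$, and it vanishes only at $p^*$.

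\begin{prp}\label{prp:entropy}
We have $\dot E=-\e^2D$, where
\begin{equation}\label{eq:D}
D=\sum_j(a_j+a_j^*)|b_j|^2+\re(\bar\alpha\cdot\zeta)+\oo(\N)^2 .
\end{equation}
Moreover $E=E_0+\OO(\sqrt\e\,\N)^2$, with $E_0=\sum_ja_j^*(e^{x_j}-1-x_j)$ in case (N) and $E_0=\frac12\sum_ja_j^*|x_j|^2$ in case (L).
\end{prp}

\begin{proof}
In case (N), $\dot E=-\int p^*\p_tw$. By \eqref{eq:anti} and the equation for $p^*$,
$$
\int p^*f=-\int F[p^*]\,p=\e^2\int e^wp^{*\prime\prime}=\e^2\int p\,(w''+w'^2).
$$
Also $\int p^*(\e^2w''+\e Bw')=\e^2\int p^*(w'^2-w'')$. Hence, exactly,
$$
D=\int(p+p^*)|w'|^2+\re\int\bar q\,w'' .
$$
In case (L) the same identity follows from $\dot E=\re\int\bar q\,\p_tw$, because $\re\int\bar qf=0$. Then \eqref{eq:D} follows from \eqref{eq:laplace} and Lemma \ref{lem:far}. Finally, in both cases $E-E_0=\sum_ja_j^*\int_0^1(1-\theta)\Var_{\pi_\theta}(w)\,d\theta$.
\end{proof}

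\section{The steady state. Proof of Theorem \ref{thm:steady}}\label{sec:steady}

\subsection{Uniqueness}

Let $p$ be a second steady state of \eqref{eq:p}. In case (N) all quantities are then constant. We get $\N\le C|b|$, and $|\alpha|\le C\e|b|$ by \eqref{eq:alpha}. So $0=D\ge c|b|^2-o(1)|b|^2$, which forces $b=0$ and $p=p^*$.

By Proposition \ref{prp:limit}, $p^*\rightharpoonup p_0$ and $\rho^*:=\int Rp^*\to\rho_0>0$. Thus $n_\e^*=\rho^*p^*$ is the only positive steady state of \eqref{eq:n}. In the variables $(p,\rho)$ the linearization is triangular, and $\rho$ contributes the stable eigenvalue $-\rho^*$. It remains to study the linearization of \eqref{eq:p} on functions of mass zero. It is sectorial and has compact resolvent.

\subsection{Location of the eigenvalues}

Consider eigenvalues with $\re\lambda\ge-\gamma\e$, along a sequence $\e\to0$. In case (L), $\OO(Y)$ is at most $C|Y|$ for each of our quantities $Y$. Normalize by $|b(0)|=1$. Then $\N(0)\le C$, and $\lambda$ is bounded by \eqref{eq:b}. Along a subsequence $\lambda\to\lambda_0$, and the values at $t=0$ converge to a solution of
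$$
\alpha_j=a_j^0y_j,\quad\sum_j\alpha_j=0,\quad\lambda_0y=\K_0\alpha+\beta_0\mathbf 1,\quad\lambda_0b=\K_1\alpha,\quad\lambda_0\zeta=\K_2\alpha .
$$
Proposition \ref{prp:entropy} gives $\re\lambda=-\e^2D/(2E)$. There are two possibilities.
\begin{itemize}
\item If $\lambda_0=0$, then $\alpha=y=0$. So $E\to0$ while $D$ has a positive limit, and $\re\lambda/\e^2\to-\infty$.
\item If $\lambda_0\ne0$, then $\alpha\ne0$, and $\lambda_0\sum_ja_j^0|y_j|^2=\bar\alpha\cdot\K_0\alpha$ is imaginary. Up to conjugation, $W=\lambda_0^{-1}(\sum_j\alpha_jK(\cdot-z_j)+\beta_0)$ is a mode. Its value and first two derivatives at $z_j$ are $y_j,b_j,\zeta_j$. So $\re\lambda/\e^2\to-S(W)$.
\end{itemize}
Under the hypothesis of (i), all eigenvalues therefore satisfy $\re\lambda\le-c\e^2$ for $\e$ small. This proves (i).

\subsection{Existence of the oscillating eigenvalues}

Let $L=\e^2\p^2_{zz}+F[p^*]$, which is self-adjoint in $L^2$, and let $\|\phi\|_*=\|(1+z^2)^{3/2}\phi\|_{L^2}$. Let $\lambda$ stay in a small closed disc centred at $i\omega$. Then $(\lambda-L)^{-1}$ and $\e\p_z(\lambda-L)^{-1}$ are bounded in $L^2$, uniformly in $\e$. Conjugation by the weight changes $L$ by $\e^2$ times a first order operator with bounded coefficients. So $(\lambda-L)^{-1}$ is also uniformly bounded for $\|\cdot\|_*$.

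Laplace's method gives $\|p^*\|_*\le C\e^{-1/4}$ and $\|p^{*\prime}\|_*\le C\e^{-3/4}$. For $\phi\in C_b^2(\R)$ we have $L(p^*\phi)=\e^2(p^*\phi''+2p^{*\prime}\phi')$, whence
\begin{equation}\label{eq:res}
\big\|(\lambda-L)^{-1}(p^*\phi)-\lambda^{-1}p^*\phi\big\|_*\le C\e^{5/4}\|\phi\|_{C^2}.
\end{equation}

Write $\ell q=K*q-\int Rq$. The linearized operator is $L+p^*\ell$. It satisfies $\int(L+p^*\ell)q=-\rho^*\int q$, so its generalized eigenfunctions for nonreal $\lambda$ have mass zero. Its eigenvalues in the disc are, with multiplicities, the characteristic values of $\mathrm{Id}-\mathcal T_\e(\lambda)$, where
$$
\mathcal T_\e(\lambda)\phi=\ell(\lambda-L)^{-1}(p^*\phi)
$$
is compact on $C_b^2$. By \eqref{eq:res}, $\mathcal T_\e(\lambda)$ converges in norm, uniformly in the disc, to $\phi\mapsto\lambda^{-1}\ell(\phi\,p_0)$.

The eigenfunctions of $\phi\mapsto\ell(\phi p_0)$ for the eigenvalue $i\omega$ are the modes of frequency $\omega$. There is no Jordan block, because this operator is skew-adjoint on the functions of mean zero in $L^2(p_0)$. The operator version of Rouch\'e's theorem \cite{GS} now gives exactly one eigenvalue $\lambda_\e$ in the disc. It is simple and tends to $i\omega$.

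Let $q=(\lambda_\e-L)^{-1}(p^*f)$ be its eigenfunction, with $f=\ell q$ and $\|f\|_{C^2}=1$. By \eqref{eq:res}, $\int p^*|f|^2\ge c$ and
$$
0=\re\int\bar qf=\re(1/\lambda_\e)\int p^*|f|^2+O(\e^{5/4}).
$$
So $\re\lambda_\e=O(\e^{5/4})$. The previous subsection applies and proves (ii). \qed

\section{Long time behaviour}\label{sec:long}

From now on we are in case (N). To prove Theorem \ref{thm:global} it suffices to show that $\A=\{p^*\}$. Every solution of \eqref{eq:p} then converges to $p^*$, and the convergence is exponential by Theorem \ref{thm:steady}(i). The logistic equation for $\rho$ gives the same for $n$.

\subsection{The monomorphic and dimorphic cases}

Take an entire solution. For $0<\eta\le\gamma\e$ write $[Y]=\int_\R e^{-\eta|t|}Y(t)\,dt$. By Minkowski's inequality, $[\OO(Y)^2]\le C[|Y|^2]$, and similarly for $\oo$. In particular $[\N^2]\le C[|b|^2]$.

If $m=1$, then $\alpha=0$. If $m=2$, then $\alpha\cdot\zeta=\alpha_1(\zeta_1-\zeta_2)$. Since $K''$ is odd and $\alpha_1+\alpha_2=0$, \eqref{eq:zeta} gives $\dot\zeta_1-\dot\zeta_2=\oo(\N)$. Substitute \eqref{eq:alpha} for $\alpha_1$ and integrate by parts in time. We obtain $|[\alpha\cdot\zeta]|\le o(1)[\N^2]$. In both cases \eqref{eq:D} yields
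$$
[D]\ge c[|b|^2]-o(1)[\N^2]\ge c'[\N^2].
$$
On the other hand $\e^2[D]=-[\dot E]\le\eta[E]$. As $x$ is bounded on $\A$, Proposition \ref{prp:entropy} gives $[E]\le C(\e)[\N^2]$. Fix $\e$ small and take $\eta$ small enough. Then $\N\equiv0$, so $\A=\{p^*\}$.

\subsection{The trimorphic case}

Let $m=3$. By \eqref{eq:area}, $\K_0$ maps $V$ bijectively onto $\R^3/\R\mathbf 1$. Let $\Lambda:\R^3\to V$ be the inverse map, which is antisymmetric, and let $\Lambda^\e$ be its analogue for $\K_0^\e$. Define
$$
\nu=\Lambda^\e y,\qquad\beta=b-\K_1^\e\nu,\qquad\mathsf M=\K_1\Lambda\K_1-\K_2 .
$$
The matrix $\mathsf M$ is antisymmetric. We identify $a$ with $\operatorname{diag}(a_j)$ when it multiplies a vector. From \eqref{eq:y} and \eqref{eq:b},
\begin{equation}\label{eq:nubeta}
\dot\nu=\alpha+\OO(\e\N),\qquad\dot\beta=\e\big(-2k+\mathsf Mk^{-1}a(t)\big)b+\oo(\e\N).
\end{equation}
We first show that the present value of $\nu$ controls the whole perturbation.

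\begin{lem}\label{lem:cone}
On entire solutions, any quantity $\OO(\N)$ is at most $C|\nu(t)|$, and any quantity $\oo(\N)$ is at most $o(1)|\nu(t)|$. Moreover
$$
\e|\nu|=o(1),\qquad E=(1+o(1))\,\mathcal E(\nu),\qquad|\dot E|\le C\e^2|\nu|^2=o(\e)E .
$$
If $p(t)\ne p^*$, then $\nu(t)$ turns around $0$ in a fixed direction, with angular speed at least $c/(1+|\nu|)$.
\end{lem}

\begin{proof}
For the norm $(\sum_ja_j^0\beta_j^2/k_j)^{1/2}$, the matrix $-2k+\mathsf Mk^{-1}a^0$ generates a semigroup which contracts at rate $2\min k_j$. By Proposition \ref{prp:limit}(ii), replacing $a^0$ by $a(t)$ changes the propagator of $\dot\beta=\e(-2k+\mathsf Mk^{-1}a^0)\beta$ by $o(1)$ on time intervals of length at most $1/\e$. The new propagator thus decays like $Ce^{-2\gamma\e s}$. Inserting $b=\beta+\K_1^\e\nu$ in \eqref{eq:nubeta} gives $\beta=\OO(\nu)+\oo(\N)$. Now $\N=\OO(b)$ and $|\nu|\le C|x|+\oo(\N)$. By absorption, $\N=\OO(x)$.

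Put $M(t)=\sup_{s\le t}e^{-\gamma\e(t-s)}|x(s)|$, so that $\OO(\N)\le CM$ and $\e M=o(1)$. Let $\phi(s)=\min(s,s^2)$. Since $x_j\le C$, the function $E_0$ is comparable to $\phi(|x|)$. By Proposition \ref{prp:entropy},
$$
|E-E_0|\le C\e M^2,\qquad|\dot E|\le C\e^2M^2 .
$$
Let the supremum defining $M(t)$ be attained at $s_0$. For $s\in[s_0,t]$ we have
\begin{equation}\label{eq:decay}
|x(s)|\le M(s)\le e^{-\gamma\e(s-s_0)}|x(s_0)|.
\end{equation}
Fix $L>0$. If also $s\le s_0+L/\e$, then
$$
|E_0(s)-E_0(s_0)|\le C(L+1)\,\e|x(s_0)|^2=o(1)\,\phi(|x(s_0)|).
$$
So $|x(s)|\ge c_1|x(s_0)|$ for $\e$ small, with $c_1$ independent of $L$. Choose $L$ with $e^{-\gamma L}<c_1$. Unless $M(t)=0$, \eqref{eq:decay} now forces $t<s_0+L/\e$. Hence $M(t)\le C|x(t)|$.

It follows that $\K_0\nu=x+o(|x|)$ modulo $\mathbf 1$. Since $\sum_ja_j^*e^{x_j}=1$, the entries of $x$ are not all of one strict sign, so $|\nu|$ and $|x|$ are comparable. The stated estimates follow. Finally, $|\alpha|\le C\min(1,|\nu|)$, and so
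$$
\dot\nu\cdot\K_0\nu=\sum_ja_j^*x_j(e^{x_j}-1)+o(1)\phi(|\nu|)\ge c\,\phi(|\nu|).
$$
By \eqref{eq:area}, this is the bound on the angular speed.
\end{proof}

\begin{lem}\label{lem:average}
Take entire solutions, along a sequence $\e\to0$, with $0<E(0)\to h\in[0,\infty]$.
\begin{enumerate}
\item[(i)] If $h<\infty$, then $\log\big(E(\pm T)/E(0)\big)=\mp\e^2T\big(d(h)+o(1)\big)$, where $T=T(E(0))$.
\item[(ii)] If $h=\infty$, then for $\e$ small there is $t<0$ with $E(t)>E(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to argue along subsequences.

(i) Divide $\alpha,\nu,b,\beta,\zeta$ by $\sqrt{E(0)}$; they are then bounded. By Lemma \ref{lem:cone}, $E/E(0)\to1$ on each interval $|t|\le L/\e$. Consider any window of bounded length in such an interval. By \eqref{eq:laplace} and \eqref{eq:nubeta}, $\nu$ is uniformly close there to the rescaled orbit of \eqref{eq:rps} with energy $h$, or of its linearization if $h=0$. On the same window, $\beta$ and $\zeta-\K_2\nu$ are constant up to $o(1)$.

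So $b$ is close to $\bar b+\tilde b$, where $\tilde b=\K_1(\nu-\langle\nu\rangle)$ and $\bar b=\beta+\K_1\langle\nu\rangle$. As a function of $s=\e t$, $\bar b$ is uniformly Lipschitz. Averaging \eqref{eq:nubeta} over successive periods, we see that it converges to a bounded solution on $\R$ of
$$
\frac{d\bar b}{ds}=-2k\bar b+\mathsf Mk^{-1}\big(a^0\bar b+\langle a\tilde b\rangle\big).
$$
This affine equation is contracting, so $\bar b$ is its equilibrium. Take the scalar product with $k^{-1}(a^0\bar b+\langle a\tilde b\rangle)$. Since $\mathsf M$ is antisymmetric, we find $\bar b\cdot(a^0\bar b+\langle a\tilde b\rangle)=0$. Therefore
$$
\Big\langle\sum_j(a_j+a_j^0)(\bar b_j+\tilde b_j)^2\Big\rangle=\Big\langle\sum_j(a_j+a_j^0)\tilde b_j^2\Big\rangle .
$$
Also $\langle\alpha\cdot\zeta\rangle=\langle\alpha\cdot\K_2\nu\rangle$ in the limit, because $\langle\alpha\rangle=0$. By \eqref{eq:D} and \eqref{eq:d}, the mean of $D/E(0)$ over $[0,T]$ or $[-T,0]$ tends to $d(h)$.

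(ii) Let $\sigma=|\nu(0)|$, so that $\sigma\to\infty$ and $\e\sigma\to0$. On $[-\sigma,0]$, $|\nu|$ is comparable to $\sigma$, $|\dot\nu|\le C$ and $\dot\beta=o(1)$. Hence on $[-1,0]$ the function $\beta(\sigma t)/\sigma$ converges to a constant, and $\nu(\sigma t)/\sigma$ converges to a Lipschitz curve. This curve is not constant, by the bound on the angular speed. As $\K_1$ is injective on $V$, $\int_{-\sigma}^0|b|^2\ge c\sigma^3$. Since $D\ge c|b|^2-C\sigma-o(\sigma^2)$, we get $E(-\sigma)>E(0)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:global}]
Suppose that $\A\ne\{p^*\}$ along a sequence $\e\to0$. Choose entire solutions with $E(0)=\max_{\A}E>0$. If $d>0$, both parts of Lemma \ref{lem:average} give an earlier time at which $E$ is larger. This is a contradiction.
\end{proof}

The same choice shows that $\max_{\A}E\le C$ whenever $m=3$, whatever the sign of $d$.

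\subsection{Sustained cycles. Proof of Theorem \ref{thm:cycles}}

Assume $d(0)<0$ and take $\e$ small. We use backward uniqueness \cite{LM} for equations $\dot q+Aq=B(t)q$ in $X$, with $A$ self-adjoint and bounded below and $B(t)$ bounded. It applies to differences of solutions of \eqref{eq:p} and to the adjoint of the linearized equation. So the semiflow is a flow on $\A$, and the derivative of each time-$t$ map has dense range.

\emph{Step 1: the unstable manifold.} By Section \ref{sec:steady}, $p^*$ is hyperbolic in the affine space $\{p\in X:\int p=1\}$, with a two-dimensional unstable manifold. A solution on this manifold satisfies $\p_tp=Lp+fp$, where $L\le0$ and $\|f(t)\|_\infty$ is integrable at $-\infty$. Its negative part satisfies $\frac d{dt}\|p_-\|_{L^2}\le\|f\|_\infty\|p_-\|_{L^2}$ and tends to $0$ at $-\infty$, so it vanishes. The unstable manifold is therefore contained in $\A$.

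\emph{Step 2: a second attractor.} Fix $h_1>0$ with $d<0$ on $[0,2h_1]$. By Lemmas \ref{lem:cone} and \ref{lem:average}, if $0<E(t)\le2h_1$ on an entire solution, then
$$
E(t+T)\ge(1+c\e^2)E(t),\qquad E(t-T)\le(1-c\e^2)E(t),\qquad|\dot E(t)|\le C\e^2E(t),
$$
where $T=T(E(t))$ is bounded. So every entire solution other than $p^*$ eventually stays in $\{E\ge h_1\}$. Every entire solution which meets $\{E<h_1\}$ tends to $p^*$ as $t\to-\infty$, and has $E\le2E(t)$ before any such time $t$.

Let $\B$ be the union of the entire orbits contained in $\{E\ge h_1\}$. It is nonempty by Step 1, and $(\B,\{p^*\})$ is an attractor--repeller pair in $\A$. As an attractor within the global attractor, $\B$ is an attractor in $\PP$. Moreover $\A\setminus\B$ is the unstable manifold of $p^*$, and a neighbourhood of $p^*$ in $\A$ is a disc. Hence $\A\setminus\B$ is homeomorphic to $\R^2$.

On $\B$ we have $h_1\le E\le C$. During one period, an orbit in $\B$ follows a closed orbit of \eqref{eq:rps} up to $o(1)$. On those closed orbits each $a_j$ varies by at least $2\delta$, for some $\delta>0$. So every solution attracted by $\B$ satisfies \eqref{eq:osc}.

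\emph{Step 3: generic initial data.} Suppose that an $\omega$-limit set contains $p^*$ and another point. Then it contains a point other than $p^*$ of the stable manifold of $p^*$ (the Butler--McGehee lemma, see \cite{ST}). Step 2 excludes this. So each solution converges to $p^*$ or is attracted by $\B$. The basin of $\B$ is open.

If it were not dense, Baire's theorem would give a time-$t$ map sending a nonempty open subset of $\PP$ into the local stable manifold. At a point $p$ of this subset, the derivative of the map would send $\PP-p$ into a closed subspace of codimension two. But $\PP-p$ spans a dense subspace of the functions of mass zero, and the derivative has dense range. This is a contradiction.

\emph{Step 4: a periodic orbit.} We use the following theorem of McCord, Mischaikow and Mrozek \cite{MMM}. Consider a semiflow with compact attraction on an absolute neighbourhood retract. Let $N$ be an isolating neighbourhood with a Poincar\'e section, that is, a local section which meets $N$ in a closed set and is reached in positive time from every point of $N$. Suppose that the cohomological Conley index satisfies $\dim CH^{2i}=\dim CH^{2i+1}$ for all $i\ge0$, and that these dimensions are not all zero. Then $N$ contains a periodic orbit.

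Our semiflow is compact and has a global attractor, and $\PP$ is closed and convex, hence an absolute retract. The Conley index of an attractor is its \v Cech cohomology, which is also that of its basin. So $\A$ has the cohomology of a point. Since $\check H^*(\A,\B)=H_c^*(\R^2)$, the exact sequence of the pair shows that $\B$ has the cohomology of a circle.

Near $\B$, the vector $\nu$ and its time derivative are continuous functions of $p\in\PP$. By Lemma \ref{lem:cone}, $\nu$ does not vanish and its argument is strictly monotone there. The preimage of a half-line of $V$ is thus a Poincar\'e section for a small positively invariant isolating neighbourhood of $\B$. We obtain a periodic orbit of \eqref{eq:p} in $\B$. By Proposition \ref{prp:limit}(ii), the mean of $\int Rp$ over it is $\rho_0+o(1)>0$. So $\dot\rho=\rho(\int Rp-\rho)$ has a positive solution with the same period, and $n=\rho p$ is the required periodic solution.

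\emph{Step 5: an example.} For the mode $W$ put $\alpha_j=a_j^0W(z_j)$. By \eqref{eq:area}, $\bar\alpha\cdot\K_2\alpha=(\Delta_2/\Delta_0)\,\bar\alpha\cdot\K_0\alpha$. Hence
\begin{equation}\label{eq:S3}
S(W)=\frac{2\sum_ja_j^0|(\K_1\alpha)_j|^2}{\Delta_0^2\,a_1^0a_2^0a_3^0\sum_j|\alpha_j|^2/a_j^0}+\frac{\Delta_2}{\Delta_0}.
\end{equation}
We make the last term very negative by letting the kernel saturate abruptly.

Choose odd Schwartz functions $\sigma_n$ which are positive on $(0,\infty)$, nondecreasing on $[0,1]$, and satisfy $\sigma_n'<0$ on $(1,\infty)$ and $\int_0^\infty\sigma_n=1$. We ask that their restrictions to $[0,1]$ and to $[1,\infty)$ converge weakly to $\frac45dz+\frac1{10}\delta_1$ and to $\frac1{10}\delta_1$, respectively. Let $H_n$ be the odd function with $H_n'(z)=\int_{|z|}^\infty\sigma_n$. It satisfies \eqref{H1} after a linear rescaling of its argument and of its values. These rescalings do not affect the sign of $S$.

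We have $H_n'\to1-\frac45|z|$ on $(-1,1)$, $H_n'(1)\to\frac1{10}$ and $H_n'\to0$ for $|z|>1$. Take $(z_1,z_2,z_3)=(1,0,-1)$ and $a^0=(4,2,1)/7$. Then $\Delta_0/\tau\to\frac35$, the entries of $\K_1/\tau$ are bounded, and $\Delta_2/\tau=\sigma_n(2)-2\sigma_n(1)\to-\infty$. By \eqref{eq:S3}, $d(0)=2S(W)<0$ for $n$ large.

It remains to find $R$. Let $\Gamma_n(z)=4H_n(z-1)+2H_n(z)+H_n(z+1)$. In the limit, its derivative at $-1$, the slope of its chord over $[-1,0]$, its derivative at $0$, the slope of its chord over $[0,1]$ and its derivative at $1$ are
$$
1.2<1.8<2.5<3.6<4.2 .
$$
The limit of $\Gamma_n$ is strictly convex on each of the two intervals. For $n$ large, on fixed small one-sided neighbourhoods of the endpoints, we have $\Gamma_n'<1.5$ to the right of $-1$, $\Gamma_n'>1.9$ to the left of $0$, $\Gamma_n'<3$ to the right of $0$, and $\Gamma_n'>3.9$ to the left of $1$. So $\Gamma_n$ lies strictly below both chords. Fix such an $n$.

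Continue the two chords by two steep half-lines. This gives a convex polygon lying above $\Gamma_n$, which meets its graph only at the three corners and transversally. Round each corner on a very short interval, with large curvature, while matching the value and slope of $\Gamma_n$ at $z_j$. Give the remaining pieces a small positive curvature, constant near infinity. We obtain a smooth function $\Pi\ge\Gamma_n$ with $\inf\Pi''>0$, which equals $\Gamma_n$ only at the points $z_j$ and satisfies $\Pi''(z_j)>\Gamma_n''(z_j)$.

Set $R=1-\frac\tau7(\Pi-\min\Pi)$. Then $F_0=\frac\tau7(\Gamma_n-\Pi)$, and $\rho_0>0$ if $\tau$ is small. So \eqref{H2} and \eqref{H3} hold. \qed

\section{The hyperbolic tangent. Proof of Theorem \ref{thm:tanh}}\label{sec:tanh}

\subsection{Damping of all the modes}

Let $W$ be a mode and $m_j=\tau a_j^0/\omega$. Since $1+\tanh z=e^z\sech z$, the function $Y=e^{-z}W$ satisfies
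\begin{equation}\label{eq:Y}
Y(z)+i\sum_j\sech(z-z_j)\,m_jY(z_j)=W(-\infty)\,e^{-z}.
\end{equation}
Take distinct points $s_1,\dots,s_N$ which include the $z_j$. The matrix $\mathsf C=(\sech(s_i-s_j))$ is positive definite, so $\mathrm{Id}+i\mathsf CM$ is invertible for every diagonal matrix $M\ge0$. Hence $W(-\infty)$ determines $W$. The frequency is thus simple, and we may normalize by $W(-\infty)=1$.

Consider the function
$$
\Theta(M)=\operatorname{tr}\arctan\big(\mathsf C^{1/2}M\mathsf C^{1/2}\big),\qquad M=\operatorname{diag}(M_1,\dots,M_N)\ge0 .
$$
It is concave, because $\arctan$ is concave on $[0,\infty)$ and the trace of a concave function of a symmetric matrix is concave. It equals $\operatorname{tr}\arctan(M^{1/2}\mathsf CM^{1/2})$. So it depends only on the measure $\sum_iM_i\delta_{s_i}$, and it does not change when this measure is translated.

We compute its gradient at the matrix $M$ which represents $\pi=\sum_jm_j\delta_{z_j}$. With $\mathsf G=(\mathsf C^{-1}+iM)^{-1}$, we have $\p\Theta/\p M_i=\re\mathsf G_{ii}$. Let $\mathsf X=\operatorname{diag}(e^{-2s_i})$ and $v=(e^{-s_i})$. Then $\mathsf X\mathsf C+\mathsf C\mathsf X=2vv^T$. Since $M$ commutes with $\mathsf X$,
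$$
(\mathsf C^{-1}+iM)\mathsf X+\mathsf X(\mathsf C^{-1}-iM)=2(\mathsf C^{-1}v)(\mathsf C^{-1}v)^T .
$$
Multiply by $\mathsf G$ on the left and by $\overline{\mathsf G}$ on the right. By \eqref{eq:Y}, $\mathsf G\mathsf C^{-1}v=(Y(s_i))$. The diagonal entries give
$$
\frac{\p\Theta}{\p M_i}=e^{2s_i}|Y(s_i)|^2=|W(s_i)|^2 .
$$

Now let $\pi_h$ be the translate of $\pi$ by $h$, and include the points $z_j+h$ among the $s_i$. The function $\theta\mapsto\Theta((1-\theta)\pi+\theta\pi_h)$ is concave on $[0,1]$ and has equal values at the endpoints. Its derivative at $0$ is therefore nonnegative:
$$
\sum_ja_j^0|W(z_j+h)|^2\ge\sum_ja_j^0|W(z_j)|^2\qquad\text{for all }h\in\R .
$$
Differentiating twice at $h=0$ gives $\sum_ja_j^0(|W'|^2+\re\overline WW'')(z_j)\ge0$. Thus
$$
S(W)\ge\frac{\sum_ja_j^0|W'(z_j)|^2}{\sum_ja_j^0|W(z_j)|^2},
$$
which is positive because $\K_1$ is injective. This proves (i).

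\subsection{Damping of large trimorphic oscillations}

We first bound $d$ for a general kernel. On an orbit of \eqref{eq:rps} with energy $h$, let
$$
\Omega=\langle\dot\nu_1\nu_2\rangle=\langle\dot\nu_2\nu_3\rangle=\langle\dot\nu_3\nu_1\rangle .
$$
By \eqref{eq:area}, $\langle\dot\nu\cdot\K_l\nu\rangle=2\Delta_l\Omega$ for $l=0,2$. Since $\mathcal E$ is convex and $\mathcal E(0)=0$, we have $\dot\nu\cdot\K_0\nu=\nabla\mathcal E\cdot\nu\ge h$. So $2\Delta_0\Omega\ge h$.

Again by \eqref{eq:area}, $\log\frac{a_1}{1-a_1}$ equals $-\Delta_0\nu_3$ plus a function of $\nu_1$. The latter has zero average against $\dot\nu_1=a_1-a_1^0$. The function $\log\frac s{1-s}$ has derivative at least $4$. So, with variances taken in time,
$$
4\Var(a_1)\le\Big\langle(a_1-a_1^0)\log\frac{a_1}{1-a_1}\Big\rangle=\Delta_0\Omega .
$$
The same bound holds for $a_2$. Put $\varkappa=K'(0)-K'(z_1-z_3)$. Then $|\langle\dot\nu_2\tilde b_j\rangle|=\varkappa\Omega$ for $j=1,3$. The Cauchy--Schwarz inequality gives $\langle\tilde b_j^2\rangle\ge4\varkappa^2\Omega/\Delta_0$ for these $j$. From \eqref{eq:d},
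\begin{equation}\label{eq:dlow}
h\,d(h)\ge\frac{2\Omega}{\Delta_0}\Big(2(a_1^0+a_3^0)\varkappa^2+\Delta_0\Delta_2\Big).
\end{equation}

If $R$ is concave, the conditions $F_0'(z_1)=F_0'(z_2)=0$ give $K'*p_0(z_1)\ge K'*p_0(z_2)$. That is,
$$
(a_1^0-a_2^0)\big(K'(0)-K'(z_1-z_2)\big)\ge a_3^0\big(K'(z_2-z_3)-K'(z_1-z_3)\big)>0 .
$$
So $a_2^0<1/2$, and the bracket in \eqref{eq:dlow} is at least $\varkappa^2+\Delta_0\Delta_2$.

Now let $H=\tanh$. Put $t_1=H(z_1-z_2)$, $t_2=H(z_2-z_3)$, $s=t_1t_2$ and $t=H(z_1-z_3)=(t_1+t_2)/(1+s)$. From $H'=1-H^2$ and $H''=-2H+2H^3$ we get
$$
\varkappa=\tau t^2,\qquad\Delta_0=\tau st,\qquad\Delta_2/\Delta_0=2t^2(3+3s+s^2)-8-6s .
$$
Since $t^2\ge4s/(1+s)^2$,
\begin{align*}
\frac{\varkappa^2+\Delta_0\Delta_2}{\tau^2t^2}&=t^2(1+6s^2+6s^3+2s^4)-s^2(8+6s)\\
&\ge\frac{2s}{(1+s)^2}\Big((s^2+s-1)^2+s^2+(1-s)^2\Big)>0 .
\end{align*}
With \eqref{eq:dlow} and $2\Delta_0\Omega\ge h$, this shows that $d$ is bounded below by a positive constant. This proves (ii).

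\subsection{Nondegeneracy for the quadratic growth rate}\label{sec:generic}

Let $R=1-gz^2$. Then $F[p]/(2g)=-z^2/2+\mu H*p+\text{constant}$, so the ESS problem depends only on $\mu$.

The minimax theorem on $[0,\mu]$ gives a probability measure $p_0$ on this interval with $F_0\le0$ there. As $F_0$ increases for $z\le0$ and decreases for $z\ge\mu$, $p_0$ is an ESS. Since $F_0$ is analytic, $p_0$ has a finite number $m(\mu)$ of atoms, all in $(0,\mu]$. If $\tilde p$ is another ESS, \eqref{eq:anti} shows that $F_0$ and $F[\tilde p]$ vanish on both supports, and so do their derivatives. Then $\int H'*(p_0-\tilde p)\,d(p_0-\tilde p)=0$, and $\tilde p=p_0$. The ESS is thus unique, hence continuous in $\mu$. From $F_0(0)\le0$ we get $\rho_0\ge1-\tau>0$.

Let $Z(\mu)$ be the number of real zeros of $F_0$, with multiplicities, all of which are even. Then \eqref{H3} holds exactly when $Z=2m$. We have
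$$
F_0'=2g\,H'*\big(\mu p_0-\tfrac z2\,dz\big),
$$
and the measure in parentheses changes sign $2m+1$ times. The kernel $\sech^2$ is a P\'olya frequency function, so convolution with it does not increase the number of sign changes \cite{Karlin}. Multiple zeros of $F_0'$ can be split into simple ones by adding to the measure a small smooth density of compact support, which does not alter its number of sign changes. So $F_0'$ has at most $2m+1$ zeros with multiplicities, and $Z\le2m+2$.

Let $\mathcal S=\{\mu>0:Z=2m+2\}$ be the exceptional set. The function $m$ is lower semicontinuous, and $Z$ is upper semicontinuous by Hurwitz's theorem. So $\mathcal S$ is closed in $(0,\infty)$, and $m$ is locally constant on it.

Fix $\mu_0\in\mathcal S$ and consider the equations $F[p](z_j)=F[p]'(z_j)=0$ for probability measures with $m=m(\mu_0)$ atoms. We claim that their linearization at $p_0$ is invertible. Let $(\delta a,\delta z)$, with $\delta a\in V$, be in its kernel, and set
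$$
\phi(z)=\sum_j\big(\delta a_jK(z-z_j)-a_j^0\,\delta z_jK'(z-z_j)\big)+\text{constant}.
$$
For a suitable constant, $\phi(z_j)=0$ and $\phi'(z_j)=-F_0''(z_j)\delta z_j$. As $K$ is odd, $\sum_j(\delta a_j\phi(z_j)+a_j^0\delta z_j\phi'(z_j))=0$. Hence $F_0''(z_j)\delta z_j=0$ for all $j$, and $\phi$ has at least $2m$ zeros.

Since $Z\le2m+2$, at most one $F_0''(z_j)$ vanishes, and none does if $m=1$. So $\phi$ is a rational function of $e^{2z}$ of degree at most $m+1$, and at most $1$ if $m=1$. This degree is less than $2m$, so $\phi=0$ and $(\delta a,\delta z)=0$.

The equations therefore have a unique local branch of solutions, analytic in $\mu$. It contains the ESS for every $\mu\in\mathcal S$ near $\mu_0$. Along the branch, Weierstrass' preparation theorem writes $F[p]$ on $\R$ as a negative function times $\prod_j(z-z_j)^2$ times a monic real quadratic polynomial with coefficients analytic in $\mu$. The discriminant of this polynomial vanishes for $\mu\in\mathcal S$.

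If $\mu_0$ is an accumulation point of $\mathcal S$, the discriminant vanishes identically. The branch then consists of degenerate ESS, so $\mu_0$ is interior to $\mathcal S$. The accumulation points thus form an open and closed subset of $(0,\infty)$. For small $\mu$, $F_0''<0$ everywhere and $\mu\notin\mathcal S$. So $\mathcal S$ has no finite accumulation point, which proves (iii). \qed

\end{document}
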